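\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\vb}[1]{\mathbf{#1}}

\title{On neural network kernels and the trainable storage capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this note, we determine how many random examples a wide two-layer treelike neural network can be trained to memorize by first-order methods. We prove that there is a sharp threshold, given by a variational functional of the Neural Network Gaussian Process kernel. Below the threshold, an efficient algorithm stores every example. Above it, every algorithm that makes a sublinear number of passes through the data fails on a positive fraction of the examples. The threshold is governed by the integral of the square root of the kernel's curvature, rather than by the slope that appears in the replica theory. In particular, it is finite for sign activation functions.
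\end{abstract}

The storage capacity of a neural network is the largest number of randomly labelled examples, per trainable weight, that it can classify without error \citep{gardner}. For two-layer treelike networks, whose hidden units receive disjoint sets of inputs, it has been studied with the replica method for more than thirty years \citep{barkai,engel,baldassi,zp21}. When the hidden layer is wide, the activation function $f$ enters these calculations only through an effective order parameter. \citet{zp22} identified this order parameter with the Neural Network Gaussian Process (NNGP) kernel \citep{neal,williams}
\begin{equation}
K_f(q)=\E[f(G)f(G')],
\end{equation}
where $G,G'$ are standard Gaussians with correlation $q$. The replica prediction then says that the capacity is finite exactly when the slope $K_f'(1)$ is finite. Those authors also argued informally that the behavior of kernels near $q=1$ links expressivity to trainability.

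Later work has sharpened the predictions for when solutions exist. \citet{stojnic} treated wide treelike networks using lifted random duality, and \citet{annesi} computed their capacity under a full replica symmetry breaking ansatz. The latter authors found in simulations that gradient descent stops short of this capacity.

Meanwhile, a rigorous theory of algorithmic thresholds has grown out of the study of spin glasses \citep{subag,montanari,hs21,hs23}, and has been applied to perceptrons \citep{eas} and to systems of Gaussian equations \citep{ms}. Closest to our problem, \citet{mz} described by stochastic control a set of projections of Gaussian data that message passing can find. \citet{hss} characterized exactly the one-dimensional projections that Lipschitz algorithms can find. Query models have also been studied very recently for the binary perceptron (arXiv:2612.24697). To our knowledge, however, no algorithmic threshold has been determined for a wide network with a hidden layer. Here, we find the threshold for first-order training and prove that it depends on $f$ only through the NNGP kernel.

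We consider $K$ hidden units with $n$ inputs each, and $P=\lfloor\alpha nK\rfloor$ examples. The inputs seen by unit $k$ are the rows of a matrix $X_k\in\mathbb{R}^{P\times n}$. All entries are independent standard Gaussians, and the labels $y_\mu$ are independent uniform signs. Given fixed readout signs $v_k$ and unit-norm weight vectors $\vb w_k$, example $\mu$ is stored with margin $\kappa$ if
\begin{equation}
S_\mu\equiv\frac{y_\mu}{\sqrt K}\sum_{k=1}^K v_k\,f\big((X_k\vb w_k)_\mu\big)\ge\kappa .
\end{equation}
As in the replica literature, $n$ tends to infinity before $K$ does. We call $f$ \emph{admissible} if its total variation on $[-x,x]$ is at most $Ce^{Cx}$ for some $C$, and if $\E f(G)=0$ and $\E f(G)^2=1$.\footnote{After centering and scaling, this covers sign, ReLU, sigmoidal and polynomial activations. The centering can be absorbed into an output threshold, and has no effect if the readout signs sum to zero.} We abbreviate $\xi\equiv K_f$. In terms of the normalized Hermite coefficients of $f$, we have $\xi(q)=\sum_{l\ge1}\hat f_l^2q^l$, so $\xi$ is a continuous, strictly increasing distribution function on $[0,1]$.

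A \emph{first-order algorithm} knows the labels and may use randomness, but sees the inputs only through matrix-vector products. In one \emph{pass} it receives $X_k^\top\vb u_k$ and $X_k\vb e_k$ for each $k$, for vectors that it chooses adaptively. Computation between passes is unrestricted. A gradient step on any loss function of the preactivations costs $O(1)$ passes, as does a Hessian-vector product or a step of message passing. Since $n$ passes reveal all of the data, we allow $o(n)$.

The threshold is built from three ingredients. First, for a nondecreasing function $V:[0,1)\to[0,\infty)$, let
\begin{equation}\label{eq:R}
\R[V]=\sup\left\{\int_0^1\sqrt{u(t)}\,dt\;:\;u\ge0,\ \int_0^tu\le V(t)\text{ for all }t<1\right\}.
\end{equation}
Second, let $(W_\tau)_{\tau\in[0,1]}$ be a standard Brownian motion. For a square-integrable functional $\phi$ of its path, let $\phi_\tau=\E[\phi\mid W_{\le\tau}]$ and $p_\phi(\tau)=\E\phi_\tau^2$. Third, call a random nondecreasing function $\theta:[0,1)\to[0,1]$ a \emph{schedule} if $\theta(Q)$ is uniform on $[0,1]$ when $Q$ is independent of $\theta$ and has distribution function $\xi$. We then define $\A_\kappa$ by
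\begin{equation}\label{eq:A}
H(\phi)=\sup_\theta\,\E\,\R\big[t\mapsto p_\phi(\theta(t))\,\xi'(t)\big],
\qquad
\sqrt{\A_\kappa}=\inf_{\phi\ge0}\frac{H(\phi)}{\E[\phi\,(\kappa-W_1)]},
\end{equation}
where the infimum is over $\phi$ for which the denominator is positive.

\begin{theorem}
Let $f$ be admissible and $\kappa\in\mathbb{R}$.
\begin{enumerate}
\item[(i)] If $0<\alpha<\A_\kappa$, then for every sufficiently large $K$ there is a first-order algorithm that makes $O(\log n)$ passes and stores all $P$ examples with probability tending to one as $n\to\infty$.
\item[(ii)] If $\alpha>\A_\kappa$, there is a $c>0$ with the following property. For every sufficiently large $K$, any first-order algorithm that makes $o(n)$ passes fails to store at least $cP$ examples, with probability tending to one as $n\to\infty$.
\end{enumerate}
\end{theorem}

The algorithm in (i) runs in polynomial time, counting real arithmetic and the evaluation of finitely many $n$-independent functions at unit cost. We prove (ii) in Appendix~\ref{app:hard} and (i) in Appendix~\ref{app:alg}.

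The formula \eqref{eq:A} has the following interpretation. A first-order algorithm builds each weight vector from orthogonal increments, and the squared norm $t$ accumulated so far serves as that unit's clock. A preactivation is then the endpoint of a Brownian motion run on this clock, plus a correction that the algorithm controls. The part of the correction decided after time $t$ has mean square at most $(1-t)/(\alpha K)$. Summed over units, the Brownian parts produce output noise which, parameterized by its variance, is $W$. The schedule records how much of this noise has been seen when a random unit reaches time $t$. The corrections add coherently to shift the output, and $\phi$ is a Lagrange multiplier for the requirement that this shift exceed $\kappa-W_1$.

Up to constants, the threshold is set by the single number $J\equiv\R[\xi']$. If $\xi''(1)\le\xi'(1)<\infty$, then $J=\sqrt{\xi'(1)}$. Otherwise,
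\begin{equation}\label{eq:J}
J=q_0\sqrt{\xi''(q_0)}+\int_{q_0}^1\sqrt{\xi''(q)}\,dq,\qquad\text{where }q_0\,\xi''(q_0)=\xi'(q_0).
\end{equation}
This is the algorithmic threshold of the spherical spin glass whose mixture function is the NNGP kernel, with the linear term acting as an external field \citep{subag,hs21}. To state the comparison, let $\alpha_{\rm G}(\kappa)=1/\E(\kappa-G)_+^2$ be Gardner's formula. Let $E_\star(\kappa)$ be the infimum of $\operatorname{ess\,sup}_\tau\E\beta_\tau^2$ over adapted drifts $\beta$ such that $W_1+\int_0^1\beta_\tau\,d\tau\ge\kappa$ almost surely. Control problems of this kind were introduced for online vector balancing by \citet{fiedler}. \citet{jolee} proved that $E_\star(\kappa)\le(\kappa_++\sqrt8)^2$ and, with computer assistance, that $E_\star(0)\le1.944$.

\begin{corollary}
For admissible activation functions, the following hold.
\begin{enumerate}
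\item[(a)] $J$ is finite, and lies within universal constant factors of $\sum_{j\ge0}\big(\sum_{2^j\le l<2^{j+1}}\hat f_l^2\big)^{1/2}$.
\item[(b)] $J^2/E_\star(\kappa)\le\A_\kappa\le\alpha_{\rm G}(\kappa)J^2$. For $\kappa\ge0$, neither constant can be improved.
\item[(c)] If $\xi'(1)<\infty$, then $\A_\kappa\le\alpha_{\rm G}(\kappa)\xi'(1)$, with equality if and only if
\begin{equation}\label{eq:AT}
\alpha_{\rm G}(\kappa)\,\mathbb{P}(G<\kappa)\,\xi'(1)+\frac{\xi''(1)}{\xi'(1)}\le1 .
\end{equation}
\item[(d)] Allowing only the synchronous schedule $\theta=\xi$ in \eqref{eq:A} can reduce $\A_0$ by an arbitrarily large factor.
\end{enumerate}
\end{corollary}

The proofs of these statements and of \eqref{eq:J} are in Appendix~\ref{app:cor}. By (b) and the bounds of \citet{jolee}, we have $0.51J^2\le\A_0\le2J^2$, and $\kappa^2\A_\kappa\to J^2$ as $\kappa\to\infty$.

The slope of the kernel is therefore not the right measure of trainable capacity. The replica-symmetric capacity at zero margin is $2\xi'(1)$ \citep{zp21}, and (c) shows that first-order training attains it only for linear $f$. The discrepancy can be arbitrarily large. For the Hermite polynomial of degree $l$, the replica-symmetric value is $2l$, whereas $\A_0<8$. For $f=\operatorname{sign}$, the kernel $\xi(q)=(2/\pi)\arcsin q$ has infinite slope at $q=1$, yet \eqref{eq:J} gives
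\begin{equation}
J=\sqrt{\frac2\pi}\left(1+\frac{\pi+2\log(1+\sqrt2)}{2\sqrt2}\right),\qquad\text{so that}\qquad 2.44<\A_0<9.52 .
\end{equation}
By (a), a large trainable capacity requires the Hermite spectrum to be spread over many octaves. Placing it at high degree is not enough.

Part (d) shows that optimal training can break the symmetry between hidden units. Indeed, the lower bound in (b) comes from training the units one after another. Unit-dependent clocks are analogous to the species-dependent paths of \citet{hs23}, whose variational formula also contains functionals of the type that appears in $H$.

To conclude, the NNGP kernel determines exactly how many random examples first-order methods can store in a wide treelike network. This turns the proposed link between the storage problem, kernels and trainability into a theorem.

Several questions remain. Our result does not determine the load up to which solutions exist, and part (ii) does not cover efficient algorithms that read the full data matrices. We do not claim that plain gradient descent attains $\A_\kappa$. Finally, we have evaluated \eqref{eq:A} in closed form only under condition \eqref{eq:AT}. Its numerical solution for common activation functions would allow a direct comparison with the capacities of \citet{annesi}.

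\appendix

\section{Preliminaries}

Throughout, ``w.h.p.'' and $o(1)$ refer to $n\to\infty$ at fixed $K$, while $o_K(1)$ is a deterministic quantity that vanishes as $K\to\infty$. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2$ norm of a random variable or of a function of $G$, and $\sigma_k=yv_k$ for an example with label $y$.

For a standard Brownian motion $B$, let $F(t,x)=\E f(x+B_1-B_t)$ and $F'=\partial_xF$. For $t<1$, the function $F(t,\cdot)$ is smooth, with derivatives of at most exponential growth. The processes $F(t,B_t)$ and $F'(t,B_t)$ are martingales with second moments $\xi(t)$ and $\xi'(t)$.

Let $\omega_r(x)$ be the variation of $f$ on $[x-r,x+r]$. Bounding all but one factor by the growth condition and applying Fubini's theorem gives
\begin{equation}\label{eq:osc}
\E\,\omega_r(x+\sqrt v\,G)^m\le Cr\,e^{C(r+|x|)}
\end{equation}
for integers $m\ge1$ and $0<v\le1$. Here $C$ depends on $f$, $m$ and a lower bound on $v$.

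\begin{lemma}\label{lem:R}
On nonnegative nondecreasing functions, $\R$ has the following properties.
\begin{enumerate}
\item[(a)] It is monotone and subadditive, $\R[cV]=\sqrt c\,\R[V]$, and $\R[V]\le\sqrt{\sup V}$.
\item[(b)] Let $0=t_0<\dots<t_{m+1}=1$, let $V=V_j$ on $[t_j,t_{j+1})$, and put $V_{-1}=0$. Then $\R[V]$ is the maximum of $\sum_j\sqrt{b_j(V_j-V_{j-1})}$ over $b_j\ge0$ such that $\sum_{i\ge j}b_i\le1-t_j$ for all $j$.
\item[(c)] The lower step approximations of $V$ have values of $\R$ converging to $\R[V]$ as the mesh vanishes. If $V^+(t)\le V(t+\epsilon)$ for $t<1-\epsilon$, then $\R[V^+]\le\R[V]+\sqrt{\epsilon\sup V^+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $U(t)=\int_0^tu$. In (a), only subadditivity needs comment. If $U\le V+\bar V$, put $U_2(t)=\sup_{s\le t}(U(s)-V(s))_+$ and $U_1=U-U_2$. Both are nondecreasing, $U_1\le V$, and $U_2\le\bar V$. Now use $\sqrt u\le\sqrt{U_1'}+\sqrt{U_2'}$.

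For (b), given $b$, lay consecutive intervals $I_j$ of lengths $b_j$ so that the last ends at $1$. Then $I_j\subset[t_j,1]$, and we take $u=(V_j-V_{j-1})/b_j$ on $I_j$. Conversely, given $u$, let $b_j$ be the length of $\{V_{j-1}<U\le V_j\}$. These lengths satisfy the constraints, and the Cauchy--Schwarz inequality applies on each set.

For (c), delay $u$ by the mesh or by $\epsilon$. In the second claim, the discarded interval contributes at most $\sqrt{\epsilon\sup V^+}$.
\end{proof}

The next lemma uses the Gaussian conditioning technique of \citet{bolthausen} and \citet{bm}; see \citet{simchowitz} for earlier lower bounds on matrix-vector queries. We may assume that in pass $r\le T$ the algorithm queries, for each $k$, first a unit vector $\vb u_{kr}$ and then a unit vector $\vb e_{kr}$, each orthogonal to its predecessors. At the cost of one extra pass, we may also assume that $\vb w_k=\sum_ra_{kr}\vb e_{kr}$.

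\begin{lemma}\label{lem:cond}
Let $T=o(n)$. Using additional randomness, the algorithm can compute standard Gaussian vectors $\vb z_{kr}\in\mathbb{R}^n$ and $\vb g_{kr}\in\mathbb{R}^P$ that are independent of one another, of the labels and of its seed. The query $\vb u_{kr}$ is a function of the labels, the seed and the vectors from earlier passes. Suppressing $k$, w.h.p.\ and uniformly over unit vectors $a$,
\begin{equation}\label{eq:rep}
X\vb w=\sum_ra_r\vb g_r+\sum_rc_r\vb u_r+o(\sqrt n),\qquad c_r=\sum_{s\ge r}a_s\langle\vb z_r,\vb e_s\rangle,
\end{equation}
where the error is in Euclidean norm, and
\begin{equation}\label{eq:tail}
\sum_{s\ge r}c_s^2\le(1+o(1))\,n\sum_{s\ge r}a_s^2\qquad\text{for all }r.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_r$ and $\Pi_r'$ project onto the spans of $\vb e_{\le r}$ and $\vb u_{\le r}$. Given the past, the part of $X$ orthogonal to all previous queries is a fresh Gaussian matrix. Hence $(I-\Pi_{r-1})X^\top\vb u_r$ and $(I-\Pi'_r)X\vb e_r$ are conditionally standard Gaussian on the ranges of these projections. Complete them by independent Gaussian components to obtain $\vb z_r$ and $\vb g_r$. These vectors determine the responses, and
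\[
X\vb e_s=\vb g_s+\sum_{r\le s}\vb u_r\big(\langle\vb z_r,\vb e_s\rangle-\langle\vb u_r,\vb g_s\rangle\big).
\]
The triangular array $(\langle\vb u_r,\vb g_s\rangle)_{r\le s}$ has independent standard Gaussian entries, so its operator norm is $o(\sqrt n)$ w.h.p. This gives \eqref{eq:rep}.

The same bound holds for $(\langle\vb z_r,\vb e_s\rangle)_{s<r}$. Hence the matrix with columns $\tilde{\vb z}_r=(I-\Pi_{r-1})\vb z_r$ has norm at most $(1+o(1))\sqrt n$. For $s\ge r$ we have $c_s=\langle\tilde{\vb z}_s,(I-\Pi_{r-1})\vb w\rangle$, which gives \eqref{eq:tail}.
\end{proof}

\section{Failure of training above the threshold}\label{app:hard}

We first replace $f$ by a smooth function, uniformly over the weights.

\begin{lemma}\label{lem:smooth}
For every $\delta>0$ there is a smooth centered function $\tilde f$, constant outside a compact set, with the following properties. We have $\|f-\tilde f\|\le\delta$, and its kernel satisfies $\tilde\xi'\le\xi'+\delta$. For all large $K$, w.h.p., every choice of weights admits a set of at most $o_K(1)P$ exceptional examples outside which $\sum_\mu|S_\mu-\tilde S_\mu|\le\delta P$. Here $\tilde S_\mu$ is computed with $\tilde f$.
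\end{lemma}

\begin{proof}
For $\lambda<1$, the function $x\mapsto\E f(\lambda x+\sqrt{1-\lambda^2}G)$ is smooth. Its kernel has derivative $\lambda^2\xi'(\lambda^2t)\le\xi'(t)$. Multiply it by a smooth cutoff and center it to obtain $\tilde f$. For $\lambda$ near one and a distant cutoff, $\tilde\xi'\le\xi'+\delta$, and $\bar f=f-\tilde f$ has arbitrarily small norm. The variation of $\bar f$ on $[-x,x]$ is at most $Ce^{Cx}$, with $C$ independent of these choices.

Put $M=\lceil(\log K)^{3/4}\rceil$. Call an example exceptional if one of its preactivations has modulus at least $M$. The matrix $X_k$ has $e^{O(n)}$ submatrices with $\lceil n/\log K\rceil$ rows. By Gaussian concentration, w.h.p.\ all of them have norm $O(\sqrt n)$, with a constant independent of $K$. Since $M^2/\log K\to\infty$, each unit creates at most $n/\log K$ exceptional examples, whatever its weights.

For the remaining examples we may replace $\bar f$ by $\bar f\,1_{|x|<M}=\sum_{r<M}\bar f_r$, where $\bar f_r=\bar f\,1_{r\le|x|<r+1}$. At fixed weights, the output computed with this function has mean modulus at most $\|\bar f\|+o_K(1)$. By symmetrization and contraction \citep[Theorem 4.12]{lt}, the expected supremum over weights of the deviation of its empirical mean modulus is at most
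\begin{equation}\label{eq:rad}
\frac{C\sqrt K}{P}\sum_{r<M}\E\sup_{|\vb w|=1}\Big|\sum_\mu\varepsilon_\mu\bar f_r\big((X_1\vb w)_\mu\big)\Big|,
\end{equation}
where the $\varepsilon_\mu$ are independent uniform signs.

Each $\bar f_r$ is a difference of two monotone functions bounded by $U_r=Ce^{Cr}$. The corresponding class therefore has $L^2$ covering numbers at most $(CU_r/\epsilon)^{Cn}$ under every probability measure \citep[Section 2.6]{vw}. For such a class, Proposition 2.1 of \citet{gg} bounds the expectation in \eqref{eq:rad} by
\[
C\big(nU_r\ell_r+\varsigma_r\sqrt{nP\ell_r}\big),\qquad\ell_r=\log(CU_r/\varsigma_r),
\]
whenever $\|\bar f_r\|\le\varsigma_r\le U_r$. Take $\varsigma_r=\min\{\epsilon,Ce^{Cr-r^2/4}\}$ with $\epsilon\ge\|\bar f\|$. The first terms contribute $O(e^{CM}/\sqrt K)=o_K(1)$ to \eqref{eq:rad}. The second terms contribute $C\alpha^{-1/2}\sum_r\varsigma_r\sqrt{\ell_r}$, which tends to zero with $\epsilon$ by dominated convergence. The bounded differences inequality turns the bound in expectation into one that holds w.h.p.
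\end{proof}

\paragraph{The multiplier.}
Let $\alpha>\A_\kappa$. By Lemma~\ref{lem:R}(a),
\[
H(\phi)\le H(\phi')+J\sqrt{\sup_\tau|p_\phi-p_{\phi'}|}.
\]
Since $J<\infty$ (Appendix~\ref{app:cor}), $H$ is continuous on $L^2$. By density and scaling, there are $\eta>0$ and $\phi=\Phi(W_{\tau_1},\dots,W_{\tau_L})$, with $\Phi$ Lipschitz and $0\le\Phi\le1$, such that
\begin{equation}\label{eq:slack}
\E[\phi\,(\kappa-W_1)]-\alpha^{-1/2}H(\phi)\ge4\eta .
\end{equation}
Write $p=p_\phi$. We will choose a small $\delta$ in Lemma~\ref{lem:smooth}, then a large integer $m$, and then a large $K$.

The coefficients $a_{kr}$ in Lemma~\ref{lem:cond} depend on the data. Round each unit's coefficient vector to a net of the sphere of mesh $\sqrt{T/n}$. The product of these nets has $e^{o(n)}$ points. After rounding, w.h.p.,
\begin{equation}\label{eq:BD}
X_k\vb w_k=\vb B_k+\vb D_k+o(\sqrt n),\qquad\vb B_k=\sum_ra_{kr}\vb g_{kr},\qquad\vb D_k=\sum_rc_{kr}\vb u_{kr},
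\end{equation}
and \eqref{eq:tail} holds up to an additive $o(n)$. We now fix a deterministic $a$ in the net. Each further probabilistic estimate will fail, at any fixed tolerance, with probability at most $e^{-cn}$ uniformly in $a$. A union bound then covers the actual coefficients.

\paragraph{The schedule of an algorithm.}
Using independent Brownian bridges, reveal each $\vb g_{kr}$ continuously during the time interval $s\in[r-1,r]$. Let $t_k(s)$ linearly interpolate $\sum_{r\le s}a_{kr}^2$. For each example, the entries of the $\vb B_k$ are then the endpoints of independent Brownian motions $B_k$, and $B_k$ is revealed up to $t_k(s)$ at time $s$. We regard the labels, the seed and all $\vb z_{kr}$ as known at time zero. Then $\vb u_{kr}$ is known at time $r-1$. Put
\[
\tau(s)=\frac1K\sum_k\xi(t_k(s)),\qquad\theta_k(t)=\tau\big(\inf\{s:t_k(s)\ge t\}\big).
\]
Since $\xi$ is strictly increasing, $\theta_k(Q)\le\tau(s)$ exactly when $Q\le t_k(s)$. Hence $\theta_k$, with $k$ uniformly random, is a schedule.

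For each example, define
\[
Z(s)=\frac1{\sqrt K}\sum_k\sigma_kF\big(t_k(s),B_k(t_k(s))\big),\qquad\tilde Z=\frac1{\sqrt K}\sum_k\sigma_k\tilde f(B_k(1)).
\]
Let $\varphi$ be $\Phi$ evaluated on the values of $Z$ at times when $\tau(s)$ equals $\tau_1,\dots,\tau_L$. The martingale $Z$ has variance $\tau(s)$. It is a sum of $K$ independent terms with third moments $O(K^{-3/2})$, and $\|\tilde Z-Z(T)\|\le\delta$. The central limit theorem therefore gives, uniformly in $a$,
\begin{equation}\label{eq:clt}
\E[\varphi\,(\kappa-\tilde Z)]\ge\E[\phi\,(\kappa-W_1)]-\delta-o_K(1).
\end{equation}

Next let $Y_k=\sigma_k\varphi\tilde f'(B_k(1))$, and let $Y_k(s)$ be its conditional expectation at time $s$. Then $\E Y_k(s)^2$ is the expected product of two copies of $Y_k$ whose paths agree until time $s$ and are independent afterwards. Unit $k$ contributes $O(K^{-1/2})$ to $Z$ in $L^2$. The other units are independent of it, and their two sums obey a joint central limit theorem. Uniformly in $a$, $k$ and $s$, we obtain
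\begin{equation}\label{eq:V}
\E Y_k(s)^2=p(\tau(s))\,\tilde\xi'(t_k(s))+o_K(1).
\end{equation}

\paragraph{The effect of the corrections.}
Fix $k$ and suppress it. Put $t_j=j/m$. For $1\le j<m$, let $s_j$ be the first time at which the clock reaches $t_j$, and put $s_0=0$ and $s_m=T$. Collect the $P$ independent copies of $Y(s)$ in a vector $\vb Y(s)$. Define
\[
\vb Y^0=\vb Y(s_1),\qquad\vb Y^j=\vb Y(s_{j+1})-\vb Y(s_j)\quad(1\le j<m),\qquad V_j=\E Y(s_{j+1})^2 .
\]
By Hoeffding's inequality, $P^{-1}\langle\vb Y^i,\vb Y^j\rangle=(V_j-V_{j-1})1_{i=j}+o(1)$, with $V_{-1}=0$.

Let $\vb D^j=\sum_{r-1\ge s_j}c_r\vb u_r$. Then $\vb D^0=\vb D$, and \eqref{eq:tail} gives $|\vb D^j|^2\le n(1-t_j+o(1))$. The difference $\vb D-\vb D^j$ lies in a subspace of dimension at most $T$ that is known at time $s_j$. For $i\ge j\ge1$, the coordinates of $\vb Y^i$ are bounded, independent and centered given the information at that time. By a net argument, its projection onto this subspace exceeds $\epsilon\sqrt n$ with probability at most $5^Te^{-c\epsilon^2n}$. Thus
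\[
\langle\vb Y^i,\vb D\rangle=\langle\vb Y^i,\vb D^j\rangle+o(n)\qquad(i\ge j).
\]

Set $b_i=\langle\vb Y^i,\vb D\rangle^2/[nP(V_i-V_{i-1})]$ if $V_i-V_{i-1}\ge\epsilon^2$, and $b_i=0$ otherwise. Bessel's inequality gives $\sum_{i\ge j}b_i\le1-t_j+o(1)$. Let $V^+$ equal $V_j$ on $[t_j,t_{j+1})$. By Lemma~\ref{lem:R}(b),
\[
\langle\vb Y(T),\vb D\rangle/\sqrt{nP}\le\R[V^+]+m\epsilon+o(1).
\]
Since $\epsilon$ is arbitrary, \eqref{eq:V} and Lemma~\ref{lem:R}(a,c) yield
\begin{equation}\label{eq:unit}
\frac{\langle\vb Y_k(T),\vb D_k\rangle}{\sqrt{nP}}\le\R[p(\theta_k)\xi']+\sqrt{\delta+o_K(1)}+\frac{\sup|\tilde f'|}{\sqrt m}+o(1).
\end{equation}

\paragraph{Proof of part (ii).}
Let $\Lambda_\mu=K^{-1/2}\sum_k\sigma_{k\mu}\tilde f'(B_{k\mu})D_{k\mu}$, where $B_{k\mu}$ and $D_{k\mu}$ are the entries of the vectors in \eqref{eq:BD}. Sum \eqref{eq:unit} over $k$, using $n/P\to1/(\alpha K)$ and $K^{-1}\sum_k\R[p(\theta_k)\xi']\le H(\phi)$. Combine the result with \eqref{eq:slack}, \eqref{eq:clt} and Hoeffding's inequality. For suitable $\delta$ and $m$ and all large $K$, w.h.p.,
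\begin{equation}\label{eq:hinge}
\frac1P\sum_\mu(\kappa-\tilde Z_\mu-\Lambda_\mu)_+\ge\frac1P\sum_\mu\varphi_\mu(\kappa-\tilde Z_\mu-\Lambda_\mu)\ge3\eta .
\end{equation}

We have $P^{-1}\sum_{k,\mu}D_{k\mu}^2\le1/\alpha+o(1)$. Hence $P^{-1}\sum_\mu(\kappa-\tilde Z_\mu-\Lambda_\mu)^2\le C$, with $C$ independent of $K$. By Taylor's theorem, we also have
\[
\frac1P\sum_\mu|\tilde S_\mu-\tilde Z_\mu-\Lambda_\mu|\le\frac{\sup|\tilde f''|}{\alpha\sqrt K}+o(1).
\]
With Lemma~\ref{lem:smooth} and $\delta<\eta$, this shows that the stored, non-exceptional examples contribute at most $\eta$ to the left side of \eqref{eq:hinge}. By the Cauchy--Schwarz inequality, the others make up a fraction at least $4\eta^2/C$. Only a fraction $o_K(1)$ is exceptional, which proves (ii).\qed

\section{Training below the threshold}\label{app:alg}

We first reduce the construction of an algorithm to a problem about a single example. The tail condition below is that of the interpolation theorem for triangular operators \citep{lance}, and the construction is a form of incremental message passing \citep{montanari,mz}.

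\begin{lemma}\label{lem:impl}
Fix $K$, $T$ and clocks $0=t_k(0)\le\dots\le t_k(T)=1$. Let $y$ be a uniform sign and let $B_1,\dots,B_K$ be independent Brownian motions. Let $D_{kr}$ be square-integrable functions of $y$ and $\{B_l(t_l(s)):l\le K,\ s<r\}$ such that
\begin{equation}\label{eq:budget}
\E\Big(\sum_{s\ge r}D_{ks}\Big)^2\le\frac{1-t_k(r-1)}{\alpha K}\qquad\text{for all }k,r.
\end{equation}
Put $h_k=B_k(1)+\sum_rD_{kr}$. In $T$ passes, an algorithm can compute unit vectors $\vb w_k$ and vectors $\vb h_k$ such that $|X_k\vb w_k-\vb h_k|=o(\sqrt n)$ w.h.p., and the rows $(y_\mu,h_{1\mu},\dots,h_{K\mu})$ are independent copies of $(y,h_1,\dots,h_K)$.
\end{lemma}

\begin{proof}
Suppress $k$ and put $a_r=\sqrt{t(r)-t(r-1)}$. The entries of $a_r\vb g_r$ from Lemma~\ref{lem:cond} serve as the Brownian increments.

Apply the Gram--Schmidt procedure in $L^2$ to $D_1,\dots,D_T$, inserting an independent Gaussian whenever a term is redundant. This gives orthonormal variables $U_r$, each known before pass $r$, with $\sum_rD_r=(\alpha K)^{-1/2}\sum_r\gamma_rU_r$. The sum $\sum_{s<r}D_s$ lies in the span of $U_{<r}$, so \eqref{eq:budget} implies
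\[
\sum_{s\ge r}\gamma_s^2\le1-t(r-1).
\]
Take $\vb u_r$ to be the vector of the $P$ copies of $U_r$, orthonormalized. By the law of large numbers, it differs by $o(1)$ from that vector divided by $\sqrt P$. In view of \eqref{eq:rep}, it remains to choose the $\vb e_r$ so that $c_r/\sqrt n\to\gamma_r$.

Suppose first that $z_0,\dots,z_T,\zeta_1,\dots,\zeta_T$ are exactly orthonormal vectors, and put $\gamma_0^2=1-\sum_{s\ge1}\gamma_s^2$. Define recursively
\[
m_r=\sum_{s=0}^r\gamma_sz_s-\sum_{s<r}a_se_s,\qquad e_r=\frac{a_r\,m_r}{|m_r|^2}+\sqrt{1-\frac{a_r^2}{|m_r|^2}}\;\zeta_r ,
\]
with $e_r=\zeta_r$ if $m_r=0$. Since $\langle e_r,m_r\rangle=a_r$, induction shows that the $e_r$ are orthonormal, that $m_r\perp e_{<r}$, and that
\[
|m_r|^2=1-\sum_{s>r}\gamma_s^2-t(r-1)\ge a_r^2 .
\]
Equality holds at $r=T$, so $\sum_ra_re_r=\sum_s\gamma_sz_s$. As $z_r\perp e_{<r}$, it follows that $\sum_{s\ge r}a_s\langle z_r,e_s\rangle=\gamma_r$.

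The algorithm forms the same linear combinations of the $\vb z_r/\sqrt n$ and of auxiliary normalized Gaussian vectors, and orthonormalizes them. These vectors are asymptotically orthonormal, so all inner products change by $o(1)$.
\end{proof}

\paragraph{Plans.}
Let $B$ and $W$ be independent Brownian motions. A \emph{plan} consists of the following data:
\begin{itemize}
\item a schedule $\theta$ and a finitely-valued random \emph{type}, jointly distributed and independent of $(B,W)$;
\item a grid $0=t_0<\dots<t_m<1$;
\item for each type, times $\tau_0\le\dots\le\tau_m$ such that $\tau_j\le\theta(t_j)$ almost surely on that type;
\item for each type, bounded continuous functions $d_j$ of $B_{t_0},\dots,B_{t_j}$ and of finitely many $W_\tau$ with $\tau\le\tau_j$, such that $\E(\sum_{i\ge j}d_i)^2<1-t_j$ for all $j$.
\end{itemize}
Write $d=\sum_jd_j$. The \emph{shift} of the plan is $\Delta=\E[F'(t_m,B_{t_m})\,d\mid W]$.

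Adding grid points with $d_j=0$ leaves the shift unchanged, and mixtures of schedules are schedules. The set $\mathcal C$ of shifts is therefore convex. Put $\chi(x)=\tanh F'(\frac12,x)$ and $b=\E[\chi(B_{1/2})F'(\frac12,B_{1/2})]>0$. Taking $d$ to be a small multiple of $\chi(B_{1/2})$ shows that $\mathcal C$ contains a positive constant $\Delta_0$.

We claim that $\sup_{\Delta\in\mathcal C}\E[\phi\Delta]\ge H(\phi)$ for every $\phi\in L^2$. Given a schedule and a grid, round each $\theta(t_j)$ down to a multiple $\tau_j$ of $1/L$, and let $(\tau_j)_j$ be the type. For each type, $Y_j=\phi_{\tau_j}F'(t_j,B_{t_j})$ is a martingale with second moments $V_j=p_\phi(\tau_j)\xi'(t_j)$. With $Y_{-1}=0$ and the optimal $b_j$ of Lemma~\ref{lem:R}(b), set
\[
d_j=\sqrt{b_j}\,\frac{Y_j-Y_{j-1}}{\|Y_j-Y_{j-1}\|},
\]
omitting vanishing increments. Then $\E[\phi\,F'(t_m,B_{t_m})\,d]$ equals $\R$ of the step function with values $V_j$. Approximating the $d_j$ in $L^2$ and shrinking them slightly gives a plan. The claim follows on letting $L\to\infty$ and then refining the grid, by continuity of $p_\phi$, Lemma~\ref{lem:R}(c) and Fatou's lemma.

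Consequently, for every $\alpha'<\A_\kappa$,
\begin{equation}\label{eq:sep}
\inf_{\Delta\in\mathcal C}\big\|(\kappa-W_1-\Delta/\sqrt{\alpha'})_+\big\|=0 .
\end{equation}
Otherwise, the convex set $W_1-\kappa+\mathcal C/\sqrt{\alpha'}$ would be at positive distance from the nonnegative cone of $L^2$. A separating functional would be a $\phi\ge0$ with $H(\phi)/\sqrt{\alpha'}<\E[\phi(\kappa-W_1)]$, contradicting \eqref{eq:A}.

Now fix $\alpha<\alpha'<\A_\kappa$. Mix the plans in \eqref{eq:sep} with the plan for $\Delta_0$, giving weight $\sqrt{\alpha/[(1-\delta)\alpha']}$ to the former. We obtain an $\epsilon>0$ such that, for every sufficiently small $\delta>0$,
\begin{equation}\label{eq:plan}
\inf_{\Delta\in\mathcal C}\Big\|\Big(\kappa+2\epsilon-\sqrt{1-\delta}\,W_1-\frac{1-\delta}{\sqrt\alpha}\Delta\Big)_+\Big\|=0 .
\end{equation}
We will choose $\delta$, then a plan, and then $K$. The plan is run on $K_0=K-\lceil\delta K\rceil$ units, and the rest are held in reserve. To leave room for a final adjustment, we score unit $k$ by
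\[
f_k(x)=\inf_{|x'-x|\le1/K}\sigma_kf(x').
\]

\paragraph{Running the plan.}
Give the $K_0$ units independent copies of the schedule and type. Let $\mathcal T$ be the finite set of times $\tau$ occurring in the plan, together with $0$ and $1$. Let $t_k(\tau)$ be the length of $\{t:\theta_k(t)<\tau\}$, so that $\E\,\xi(t_k(\tau))=\tau$. Fix a realization for which the law of large numbers holds for the types and for $\xi(t_k(\tau))$, $\tau\in\mathcal T$. Define
\[
Z_\tau=K_0^{-1/2}\sum_{k\le K_0}\sigma_kF\big(t_k(\tau),B_k(t_k(\tau))\big).
\]

Go through $\mathcal T$ in increasing order, advancing the clocks one at a time to $t_k(\tau)$ and pausing at each grid point. Just before clock $k$ leaves $t_j$, commit the correction $\sigma_kd_j/\sqrt{\alpha K}$, evaluated on $B_k$ and with $Z$ in place of $W$. The required values of $Z$ are available, because $t_k(\tau_j)\le t_j$.

By the central limit theorem, $(B_k,Z)$ converges in law to $(B,W)$ at the relevant times, uniformly in $k$. The strict inequalities in the plan therefore give \eqref{eq:budget} for large $K$. Let $D_k=O(K^{-1/2})$ be the total correction of unit $k$, let $h_k=B_k(1)+D_k$, and put $\Gamma_0=K^{-1/2}\sum_{k\le K_0}f_k(h_k)$. We claim that
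\begin{equation}\label{eq:limit}
\Gamma_0\ \Longrightarrow\ \sqrt{1-\delta}\,W_1+(1-\delta)\Delta/\sqrt\alpha\qquad(K\to\infty).
\end{equation}

The correction $D_k$ is known before $B_k$ is revealed beyond $t_m$. By \eqref{eq:osc}, replacing each $f_k$ by $\sigma_kf$ therefore changes $\Gamma_0$ by $O(K^{-1/2})$ in $L^1$. Next write
\[
f(h_k)-f(B_k(1))=F(t_m,B_k(t_m)+D_k)-F(t_m,B_k(t_m))+R_k .
\]
Each $R_k$ is a sum of martingale differences over the moves of clock $k$ beyond $t_m$. The $\sigma_kR_k$ are thus orthogonal, and $\E R_k^2=O(K^{-1/2})$ by \eqref{eq:osc}, so their normalized sum vanishes. By Taylor's theorem, the remaining terms contribute
\[
\frac1{K\sqrt\alpha}\sum_{k\le K_0}F'(t_m,B_k(t_m))\,d(B_k,Z)+o_K(1)
\]
in $L^1$, with $d$ depending on the type of unit $k$. The law of large numbers for this average holds uniformly over compact sets of values of $Z$, which proves \eqref{eq:limit}.

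Moreover,
\[
\Big|\Gamma_0-K^{-1/2}\sum_k\sigma_kf(B_k(1))\Big|\le K^{-1/2}\sum_k\omega_{C/\sqrt K}(B_k(1)).
\]
By \eqref{eq:osc} and Rosenthal's inequality, every moment of $\Gamma_0$ is bounded uniformly in $K$. Put $\rho_0=(\kappa+2\epsilon-\Gamma_0)_+$. By \eqref{eq:plan} and \eqref{eq:limit}, the choice of plan can make $\limsup_K\E\rho_0^2$ as small as we wish.

\paragraph{Using the reserve.}
We now reduce the failure probability using groups of decreasing size, in the spirit of \citet{kr}. Let $\delta_i=2^{-i}\delta$, and let $I$ be the first index with $\delta_I\le K^{-1/4}$. Divide the reserve into groups $1,\dots,I$, with group $i$ of size between $\delta_iK/2$ and $3\delta_iK$, and process them in order. Let $\Gamma_i$ be the accumulated normalized score after group $i$, and put
\[
\kappa_i=\kappa+2\epsilon-2\sum_{j\le i}\delta_j^{1/4},\qquad\rho_i=(\kappa_i-\Gamma_i)_+ .
\]
For small $\delta$, we have $\kappa_i\ge\kappa$ for all $i$.

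A reserve unit advances to time $\frac12$, commits the correction $\sigma_k\psi\chi(B_k(\frac12))$, and advances to time $1$. Its expected score is $b\psi+O(\psi^2)+O(1/K)$. This is at least $b\psi/2-C/K$ for $0\le\psi\le\psi_0$, where $\psi_0$ depends only on $f$. For group $i$, take
\[
\psi=\min\Big\{\psi_0,\ \frac{4\rho_{i-1}}{b\,\delta_i\sqrt K}\Big\}.
\]
Condition \eqref{eq:budget} then holds provided that
\begin{equation}\label{eq:need}
\E\rho_{i-1}^2\le\frac{b^2\delta_i^2}{32\alpha}.
\end{equation}

Given the past, the units in group $i$ are independent. For large $K$, the conditional mean of $\Gamma_i-\Gamma_{i-1}$ is at least $\min\{\rho_{i-1},cK^{1/4}\}-\delta_i^{1/4}$, where $c=b\psi_0/8$. Its fluctuation $N_i$ satisfies $\E|N_i|^m\le C_m\delta_i^{m/2}$ for all $m\ge2$, with $C_m$ depending only on $f$ and $m$. Hence
\[
\rho_i\le(\rho_{i-1}-cK^{1/4})_++\nu_i,\qquad\nu_i=(|N_i|-\delta_i^{1/4})_+ .
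\]
The moment bounds give $\E\nu_i^2\le C\delta_i^3$ and $\mathbb P(\nu_i>0)\le C_m\delta_i^{m/4}$.

Consider the event that $\rho_0$ and all $\nu_i$ are at most $cK^{1/4}$. Its complement has probability $O(K^{-m})$ for every $m$. On this event $\rho_i\le\nu_i$ for all $i\ge1$. In any case $\rho_i\le\rho_0+\sum_j\nu_j$, whose moments are bounded. Thus, for $i\ge1$ and every $m$,
\[
\E\rho_i^2\le C\delta_i^3+O(K^{-m}).
\]
For small $\delta$ and large $K$, this gives \eqref{eq:need} for every group after the first. The choice of plan gives it for the first. Finally, $\mathbb P(\Gamma_I<\kappa)=O(K^{-m})$ for every $m$.

\paragraph{Removing the last errors.}
Apply Lemma~\ref{lem:impl} to this construction. Call an example \emph{good} if $\Gamma_I\ge\kappa$ and $\max_k|h_k|\le K$. Choose continuity points $x_\pm$ of $f$ with $f(x_+)>0>f(x_-)$. Define targets $\hat h_{k\mu}=h_{k\mu}$ for good examples, and $\hat h_{k\mu}=x_{\sigma_{k\mu}}$ for the others. For large $K$, any preactivations within $1/K$ of these targets store every example.

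A bad example has probability $O(K^{-m})$ for every $m$, and the $h_k$ have bounded fourth moments. The law of large numbers therefore shows that, for large $K$, w.h.p.,
\[
|\hat{\vb h}_k-X_k\vb w_k|\le K^{-3}\sqrt n .
\]

We remove this error by the truncation iteration of \citet{lv}. Suppress $k$, and put $\ell=\lfloor cn/\log(eP/n)\rfloor$ for a small universal $c$. By the restricted isometry property \citep{baraniuk}, w.h.p.\ every principal submatrix of $XX^\top/n-I$ of size at most $2\ell$ has norm at most $1/4$.

Given any $\vb r\in\mathbb{R}^P$, let $\vb r'$ be its restriction to its $\ell$ entries of largest modulus, and put $\vb w'=X^\top\vb r'/n$. Then $|\vb w'|^2\le\frac54|\vb r|^2/n$. The $\ell$ largest entries of $X\vb w'-\vb r'$ have Euclidean norm at most $|\vb r|/4$, so its other entries are at most $|\vb r|/(4\sqrt\ell)$ in modulus. Hence $\vb r-X\vb w'$ is the sum of a vector with entries at most $5|\vb r|/(4\sqrt\ell)$ in modulus and a vector of norm at most $|\vb r|/4$. Repeat the step on the latter. After $O(\log n)$ passes, the accumulated update $\vb w''$ satisfies
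\[
|\vb w''|\le2|\vb r|/\sqrt n,\qquad|\vb r-X\vb w''|_\infty\le2|\vb r|/\sqrt\ell .
\]

Take $\vb r=\hat{\vb h}-X\vb w$. The preactivations of $\vb w+\vb w''$ are within $O(K^{-3}\sqrt{\log K})$ of the targets. The targets have modulus at most $K$, so normalizing $\vb w+\vb w''$ changes the preactivations by $O(K^{-2})$. For large $K$ the total error is below $1/K$, which proves (i).\qed

\section{Properties of the threshold}\label{app:cor}

\paragraph{The formula for $J$.}
If $\xi''(1)\le\xi'(1)<\infty$, convexity of $\xi'$ shows that $u=\xi'(1)$ is feasible in \eqref{eq:R}. It is optimal by Lemma~\ref{lem:R}(a).

Otherwise, $u_*(t)=\xi''(\max\{t,q_0\})$ is feasible, and $\int_0^tu_*=\xi'(t)$ for $t\ge q_0$. The function $u_*^{-1/2}$ is a positive mixture of indicators of intervals $[0,t]$ with $t\ge q_0$. Every feasible $u$ therefore satisfies $\int u/\sqrt{u_*}\le\int\sqrt{u_*}$. The inequality $2\sqrt u\le\sqrt{u_*}+u/\sqrt{u_*}$ now proves \eqref{eq:J}. In particular, $\R[lt^{l-1}]\le2$ for every integer $l\ge1$, with strict inequality.

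\paragraph{Part (a).}
Put $m_j=\sum_{2^j\le l<2^{j+1}}\hat f_l^2$. For $j\ge1$, we have $\xi''(t)\ge4^jm_j/32$ when $2^{-j-1}\le1-t\le2^{-j}$. Since $J\ge\int\sqrt{\xi''}$ and $J\ge|\hat f_1|$, the lower bound follows. For the upper bound, the Cauchy--Schwarz inequality on the dyadic intervals gives
\[
J\le\sum_{j\ge0}\sqrt{2^{-j-1}\xi'(1-2^{-j-1})}\le\sum_{i,j\ge0}\sqrt{2^{i-j}m_i}\;e^{-(2^i-1)2^{-j-2}}\le C\sum_i\sqrt{m_i}.
\]

To see that this is finite, write two Gaussians of correlation $t$ as $\sqrt{(1+t)/2}\,G_1\pm\sqrt{(1-t)/2}\,G_2$. Then \eqref{eq:osc} gives $1-\xi(t)\le C\sqrt{1-t}$. Taking $t=1-2^{-j}$ yields $m_j\le C2^{-j/2}$.

\paragraph{Part (b).}
Since $p_\phi\le\|\phi\|^2$, we have $H(\phi)\le J\|\phi\|$. Taking $\phi=(\kappa-W_1)_+$ gives the upper bound. By (c), proved below, linear $f$ attains it when $\kappa\ge0$.

For the lower bound, let $\theta$ be constant in $t$ and uniformly distributed. This schedule gives $H(\phi)\ge J\int_0^1\sqrt{p_\phi}$. For any drift $\beta$ in the definition of $E_\star$ and any $\phi\ge0$,
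\[
\E[\phi(\kappa-W_1)]\le\int_0^1\E[\phi_\tau\beta_\tau]\,d\tau\le\operatorname*{ess\,sup}_\tau\|\beta_\tau\|\int_0^1\sqrt{p_\phi}.
\]
Hence $\A_\kappa\ge J^2/E_\star(\kappa)$.

To show that this is sharp, let $0<c<\sqrt{E_\star(\kappa)}$. The set of integrals $\int\beta$ with $\beta$ adapted and $\|\beta_\tau\|\le c$ is convex and weakly compact. None of its elements dominates $\kappa-W_1$. Separation gives a $\phi\ge0$ with $\|\phi\|=1$ and $c\int\sqrt p<\E[\phi(\kappa-W_1)]$, where $p=p_\phi$.

Consider the polynomial activation with kernel
\begin{equation}\label{eq:lac}
\xi_L(t)=\frac1L\sum_{j=1}^Lt^{L^j},\qquad\text{and put }t_j=1-L^{-j-1/2}.
\end{equation}
Keeping only the $j$th term of $\xi_L''$ on $[t_{j-1},t_j]$ shows that $J\ge(2-o(1))\sqrt L$ as $L\to\infty$. For any schedule and $l=L^j$,
\[
p(\theta(t))\,lt^{l-1}\le p(\theta(t_j))\,lt^{l-1}+l\,1_{t\ge t_j}.
\]
Lemma~\ref{lem:R} then gives
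\[
\R[p(\theta)\xi_L']\le L^{-1/2}\sum_j\Big(2\sqrt{p(\theta(t_j))}+L^{-1/4}\Big).
\]
If $Q_j$ has distribution function $t^{L^j}$, then $Q_{j+1}\ge t_j$ except with probability $e^{-\sqrt L}$. The schedule condition says that $L^{-1}\sum_j\E\sqrt{p(\theta(Q_j))}=\int\sqrt p$. Therefore $H(\phi)\le2\sqrt L\,(\int\sqrt p+o(1))$, and $\limsup_L\A_\kappa/J^2\le1/c^2$.

\paragraph{Part (c).}
The inequality follows from (b) and $J^2\le\xi'(1)$. Let $\phi^*=(\kappa-W_1)_+$ and $\pi=p_{\phi^*}/\|\phi^*\|^2$, and define
\[
h(t)=\pi(\xi(t))\,\xi'(t)/\xi'(1).
\]
This is a power series with nonnegative coefficients, $h(1)=1$, and $h'(1)$ is the left side of \eqref{eq:AT}. By convexity, \eqref{eq:AT} is equivalent to $h(t)\ge t$ on $[0,1]$.

Suppose that this holds, and let $\phi\ge0$. Consider the martingales $Y_t=\phi_{\xi(t)}F'(t,B_t)$ and $d_t=\phi^*_{\xi(t)}F'(t,B_t)/(\|\phi^*\|\sqrt{\xi'(1)})$. We have $\E(d_1-d_t)^2=1-h(t)\le1-t$. Decompose both into increments on a fine grid, and apply the Cauchy--Schwarz inequality and Lemma~\ref{lem:R}(b,c). This gives
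\[
H(\phi)\ge\R[p_\phi(\xi)\xi']\ge\E[Y_1d_1]=\sqrt{\xi'(1)}\,\frac{\E[\phi\phi^*]}{\|\phi^*\|}\ge\sqrt{\alpha_{\rm G}(\kappa)\xi'(1)}\;\E[\phi(\kappa-W_1)],
\]
so equality holds in (c).

Suppose instead that $h(t)<t$ for some $t<1$. Choose $\tau\in(\xi(t),1)$ such that $v=\pi(\tau)\xi'(t)/\xi'(1)<t$. For any schedule, the event $\theta(t)\le\tau$ has probability at least $(\tau-\xi(t))/(1-\xi(t))$. On this event, the Cauchy--Schwarz inequality on $[0,t]$ and $[t,1]$ gives
\[
\R[\pi(\theta)\xi']\le\sqrt{\xi'(1)}\,\Big(\sqrt{tv}+\sqrt{(1-t)(1-v)}\Big)<\sqrt{\xi'(1)} .
\]
Off the event, the bound $\sqrt{\xi'(1)}$ still holds. Hence $H(\phi^*)<\|\phi^*\|\sqrt{\xi'(1)}$, and the inequality in (c) is strict.

\paragraph{Part (d).}
Take $\xi(t)=(\xi_L(t)+t^l)/2$, with $\xi_L$ as in \eqref{eq:lac}, and put $J_L=\R[\xi_L']$. Then $J\ge J_L/\sqrt2$. Let $\phi$ be the indicator of $\{W_1-W_{1/2}<-x\}$, an event of probability $\epsilon$. Then $\E[-\phi W_1]\ge x\epsilon$ and $p_\phi\le\epsilon$, while $p_\phi=\epsilon^2$ on $[0,\frac12]$.

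We have $\xi(t)\le(1+t^l)/2$, which tends to $\frac12$ for each $t<1$ as $l\to\infty$. Since $\xi_L'$ is bounded and $p_\phi$ is continuous, Lemma~\ref{lem:R} gives
\[
\limsup_{l\to\infty}\R[p_\phi(\xi)\xi']\le\epsilon J_L/\sqrt2+\sqrt{2\epsilon}.
\]
The square root of the synchronous threshold, divided by $J$, is therefore asymptotically at most $1/x+2/(x\sqrt\epsilon J_L)$. Let $L\to\infty$ and then $x\to\infty$. This bound tends to zero, whereas $\A_0/J^2\ge1/E_\star(0)$ by (b).\qed

\end{document}
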